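\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thmlabel}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Fc}{\mathcal F}
\newcommand{\mf}{\mathfrak m}
\newcommand{\af}{\mathfrak a}
\newcommand{\pf}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ab}{\mathbf A}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Liftable derivations and wild ramification]{Liftable derivations for wildly ramified morphisms of schemes}
\author{Claude}
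\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vector fields that lift along a dominant, generically separably algebraic morphism $\pi:X\to Y$ from a Krull scheme, without assuming tame ramification. We extend K\"allstr\"om's valuative description of these fields, and answer his question whether they are the fields that preserve some defining ideal of the discriminant. For normal varieties over a perfect field this is so if and only if, along every divisor of $X$ that is not contracted, the different is as small as the ramification index permits. Contracted divisors are never an obstruction, however wild they are. We also determine all sheaves of liftable vector fields on a variety over a perfect field of characteristic $p$. The key fact is that a locally free restricted Lie subalgebroid of full rank in the tangent bundle locally pulls back to the tangent bundle of a smooth finite separable cover.
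\end{abstract}

\maketitle

\section*{Introduction}

Let $\pi:X/S\to Y/S$ be a dominant morphism from a Krull scheme to an integral scheme, such that the extension $L/K$ of function fields is separably algebraic. A vector field on $Y$ has exactly one extension to a derivation of $L$, and it is \emph{liftable} if this extension is regular on $X$. The liftable fields form a subsheaf $T^\pi_{Y/S}$ of the tangent sheaf $T_{Y/S}$. The critical locus $C_\pi$ is the support of the cokernel of the tangent morphism
\[
d\pi:T_{X/S}\to \mathcal Hom_{\Oc_X}(\pi^*\Omega_{Y/S},\Oc_X),
\]
and the discriminant $D_\pi$ is the closure of $\pi(C_\pi)$. Let $\Sigma$ be the set of points of $C_\pi$ that have height $1$ in $X$.

For a point $c\in X$ of height $1$ we have local rings
\[
A_c=\Oc_{Y,\pi(c)}\ \subset\ V_c=R_c\cap K\ \subset\ R_c=\Oc_{X,c},
\]
of which the last two are discrete valuation rings. Let $\nu_c$ be the normalised valuation of $R_c$ and $p_c\geq0$ its residue characteristic. Let $e_c$ be the ramification index of $R_c/V_c$, and $d_c$ the length of $\Omega_{R_c/V_c}$, which is the exponent of the different when $L/K$ is finite. Define the \emph{excess}
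\[
\eps_c=\begin{cases} d_c-e_c+1&\text{if }p_c\nmid e_c,\\ d_c-e_c&\text{if }p_c\mid e_c.\end{cases}
\]
It is non-negative. It vanishes if $R_c/V_c$ is tame, but also for some wild extensions. Put $\af_n=\{f\in A_c:\nu_c(f)\geq n\}$, and let $h(n)$ be the dimension of $\af_n/\af_{n+1}$ over the residue field of $A_c$. We say that $c$ has a \emph{jump} if $h(n)>h(n-1)$ for some $n\geq1$ with $p_c\nmid n$.

Following \cite{K}, let $T_{Y/S}(\log^\pi)$ be the sheaf of fields $\partial$ such that $\nu_c(\partial f)\geq\nu_c(f)$ for all $c\in\Sigma$ and all $f\in A_c$, and let $T_{Y/S}(I)$ be the sheaf of fields that preserve an ideal $I$. K\"allstr\"om asked whether
\begin{equation}\tag{$*$}
T^\pi_{Y/S}=T_{Y/S}(I)\quad\text{for some coherent defining ideal $I$ of $D_\pi$}.
\end{equation}

\begin{thmlabel}\label{main}
Let $\pi$ be as above, with arbitrary ramification.
\begin{enumerate}[label=$(L_{\arabic*})$]
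\item A field $\partial$ is liftable if $\nu_c(\partial f)\geq\nu_c(f)+\eps_c$ for all $c\in\Sigma$ and $f\in A_c$. If each $c\in\Sigma$ has $e_c>1$ or has a jump, then
\[
T^\pi_{Y/S}\subset T_{Y/S}(\log^\pi),
\]
with equality when $\eps_c=0$ for all $c\in\Sigma$.
\item Assume that $X$ and $Y$ are of finite type over an excellent Noetherian scheme $S$. Let $\Sigma'$ be the set of $c\in\Sigma$ with $\eps_c>0$; if $S$ is the spectrum of a field, keep in $\Sigma'$ only those $c$ for which $\pi(c)$ has height $1$. Then there is a coherent defining ideal $I$ of $D_\pi$ such that
\[
T^\pi_{Y/S}=\{\partial\in T_{Y/S}(I):\ \partial(R_c)\subset R_c\text{ for }c\in\Sigma'\}.
\]
Thus $(*)$ holds if $\Sigma'=\emptyset$. If $Y$ is a normal variety over a perfect field, then $(*)$ holds if and only if $\Sigma'=\emptyset$.
\item If $c\in\Sigma$ has a jump, then the liftable fields are tangent to the divisor $\overline{\{c\}}$, i.e.\ they preserve the maximal ideal of $R_c$.
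\end{enumerate}
\end{thmlabel}

The main part is $(L_2)$. It shows that $(*)$ holds for all tame morphisms of finite type over an excellent base, in particular for varieties of characteristic $0$, and for all birational morphisms onto a normal variety in any characteristic. For varieties of characteristic $p$ the construction of $I$ does not even need $X$ to be normal (Theorem~\ref{nonnormal}), whereas in characteristic $0$ it does (Example~\ref{ex:nonnormal}). In mixed characteristic we do not know whether the contracted points can be removed from $\Sigma'$.

Zariski \cite{Z} and Scheja and Storch \cite{SS} studied the lifting of derivations to finite extensions that are tame or of characteristic $0$, and Seidenberg \cite{Se} treated the normalisation. For failures of lifting along resolutions in characteristic $p$, see \cite[\S2.3]{P}. The closest earlier result is the main theorem of \cite{K}. It asserts the equality in $(L_1)$ and the tangency in $(L_3)$ when $Y$ and $S$ are Noetherian, $\pi$ is tame and, in mixed characteristic, $Y$ is absolutely tame. It asserts $(*)$, with the reduced ideal, when $\pi$ is in addition residually algebraic along $\Sigma$. Further cases of $(*)$ obtained there are the uniformly ramified morphisms and certain blow-ups.

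That theorem (we quote the arXiv version) has to be read with two provisos. The residue field of $R_c$ must be separable over that of $V_c$, and not merely over that of $A_c$. Also, valuations along formal arcs, for which $h\equiv1$, must be excluded. Examples~\ref{ex:fierce} and~\ref{ex:arc} show that both provisos are needed. With them, the tameness assumed in \cite{K} implies that each $c\in\Sigma$ has a jump and has $\eps_c=0$ (Lemmas~\ref{excess} and~\ref{jump}). So $(L_1)$ and $(L_3)$ extend the corresponding assertions of \cite{K}. For quasi-finite morphisms of normal varieties, Corollary~\ref{exact} gives the exact range in which the reduced ideal can be used.

It remains to ask what the conditions at the points of $\Sigma'$ can look like. Let $Y$ be a variety of dimension $n$ over a perfect field $k$ of characteristic $p>0$. Call a module of derivations \emph{restricted} if it has rank $n$ and is closed under brackets and $p$-th powers. A \emph{restricted lattice} is a restricted submodule of $T_{V/k}$, where $V$ is a discrete valuation ring of $K$ that is essentially of finite type over $k$ and has a centre on $Y$. The derivations of $K$ that preserve $R_c$ form such a lattice. Our second theorem says that there is no other constraint.

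\begin{thmlabel}\label{real}
Let $Y/k$ be as above, and let $\pi$ range over the dominant, generically finite and separable morphisms from normal varieties to $Y$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Assume that $Y$ is smooth and affine and that $T_{Y/k}$ is free. For every free restricted subsheaf $\g\subset T_{Y/k}$ there is a finite flat $\pi:X\to Y$, with $X$ smooth, such that
\[
d\pi:T_{X/k}\xrightarrow{\ \sim\ }\pi^*\g\qquad\text{and}\qquad T^\pi_{Y/k}=\g .
\]
\item The sheaves $T^\pi_{Y/k}$ are exactly the sheaves $T_{Y/k}\cap\Lambda_1\cap\dots\cap\Lambda_r$, where the $\Lambda_i$ are restricted lattices.
\item If $Y$ is normal, the sheaves $T^\pi_{Y/k}$ with $\pi$ quasi-finite are exactly the coherent reflexive restricted subsheaves of $T_{Y/k}$.
\end{enumerate}
\end{thmlabel}

By the Quillen--Suslin theorem, (1) applies to every locally free restricted subsheaf on $\Ab^n$. In (2) and (3) we do not claim that $\pi$ is proper or surjective; on a projective variety a finite $\pi$ need not exist (Example~\ref{ex:line}). The proof of (1) borrows two devices. One is the slicing of an equivariant vector bundle, as in Kresch and Vistoli \cite{KV}. The other is the use of $p$-th powers to move a map without changing its differential, as in Kedlaya \cite{Ke}.

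\medskip
\emph{Standard notions.} A variety is an integral separated scheme of finite type over a field. Derivations kill the image of $\Oc_S$, and we often omit $S$ from the notation. A derivation $K\to L$ is identified with its extension to $L$. A condition at a valuation ring is imposed on a section over an open set $U\subset Y$ only when the centre lies in $U$. A defining ideal of a closed set is an ideal with that zero set. An extension of discrete valuation rings is \emph{tame} if the residue extension is separable and the residue characteristic does not divide the ramification index.

\section{Differents, jumps and divisorial valuations}

In Sections~\ref{s:excess}, \ref{s:jump} and~\ref{s:dvr} we fix a point $c$ of height $1$ and drop it from the notation. Thus $A\subset V\subset R$ have residue fields $k_A\subset k_V\subset k_R$ of characteristic $p\geq0$.

\subsection{The excess}\label{s:excess}
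Let $s$ and $t$ be uniformisers of $R$ and $V$, and write $t=us^e$. Put $\iota=0$ if $p\mid e$ and $\iota=1$ otherwise. Then $es^{\iota-1}\in R$, and we can form
\[
\omega=s^\iota u^{-1}du+es^{\iota-1}ds\in\Omega_{R/V}.
\]
One should think of $\omega$ as $s^\iota dt/t$. The following lemma refines the classical bound for the different \cite[Ch.~III, \S6]{Serre}.

\begin{lemma}\label{excess}
The module $R\omega$ has length $e-\iota$, so $\eps$ is the length of $\Omega_{R/V}/R\omega$. If $R/V$ is tame, then $\eps=0$. If $L/K$ is finite, $\eps=0$ and $p\nmid e$, then $R/V$ is tame.
\end{lemma}

\begin{proof}
We have $us^{e-\iota}\omega=dt=0$, which settles the first assertion for $e=1$. Let $e\geq2$. We must show that $s^{e-\iota-1}\omega\neq0$. Differentials commute with filtered unions, so we may assume that $L/K$ is finite. Then $R$ is a localisation of a finite $V$-algebra. Hence $R=P/\mathfrak q$, where $P$ is the local ring of $V[x_1,\dots,x_m]$ at a maximal ideal containing $t$. The ring $P$ is regular of dimension $m+1$, and $t\notin\mf_P^2$.

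Lift $u,s$ to $\tilde u,\tilde s\in P$. As $e\geq2$, the element $f_1=\tilde u\tilde s^e-t$ of $\mathfrak q$ is not in $\mf_P^2$. Since $R$ is regular, $f_1$ is part of a system of $m$ generators $f_1,\dots,f_m$ of $\mathfrak q$. Now $\Omega_{R/V}$ is the quotient of $R\otimes_P\Omega_{P/V}\cong R^m$ by the $df_i$. It is a torsion module, so the $df_i$ are linearly independent. We have $df_1=us^{e-\iota}\tilde\omega$, where $\tilde\omega$ is the evident lift of $\omega$. Therefore $a\tilde\omega\in\sum R\,df_i$ only if $s^{e-\iota}$ divides $a$.

If $p\nmid e$, then $\omega\equiv e\,ds$ modulo $s\Omega_{R/V}$, and so $k_R\otimes(\Omega_{R/V}/R\omega)=\Omega_{k_R/k_V}$. For finite $L/K$ the two remaining assertions follow from Nakayama's lemma. An infinite tame extension is a filtered union of finite tame ones containing $s$.
\end{proof}

\subsection{Jumps}\label{s:jump}
The hypothesis of the next lemma is part of the definition of tameness in \cite{K}. It is automatic when $p=0$.

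\begin{lemma}\label{jump}
Assume that $p\nmid\nu(x)$ for all $x\in\mf_A\setminus\mf_A^2$. Then $p\nmid e$, and either $c$ has a jump or $h\equiv1$. In the latter case $\mf_AR=\mf_R$ and $k_V=k_A$.
\end{lemma}

\begin{proof}
Let $a\in\mf_A$ have minimal value $m$. Then $a\notin\mf_A^2$, so $p\nmid m$; also $e\mid m$. If $m>1$, then $h(m)>0=h(m-1)$, which is a jump.

Let $m=1$, so that $h\geq1$. Suppose that $h\not\equiv1$, and let $n$ be least with $h(n)>1$. Then $\af_j=a^jA+\af_{j+1}$ for $j<n$. Hence $\mf_A=aA+\af_n$ and $\mf_A^2\subset aA+\af_{n+1}$, so that
\[
\mf_A^2\cap\af_n\subset a\,\af_{n-1}+\af_{n+1}\subset a^nA+\af_{n+1}\neq\af_n.
\]
Thus some element of value $n$ is not in $\mf_A^2$. So $p\nmid n$, and we have a jump.

If $h\equiv1$, then $m=1$, and a quotient of two elements of $A$ of equal value has its residue in $k_A$. This gives the last assertion.
\end{proof}

\subsection{Morphisms of finite type}
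In this subsection $X$ and $Y$ are of finite type over an excellent Noetherian scheme.

\begin{lemma}\label{ft}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The set $\Sigma$ is finite, and $C_\pi$ is its closure.
\item If $c\in\Sigma$, then $\Omega_{R_c/A_c}\neq0$. If also $p_c=0$, then $c$ has a jump.
\item The ring $V_c$ is essentially of finite type over $A_c$.
\item Let $V_1,\dots,V_r$ be discrete valuation rings of $K$, essentially of finite type over a common subring $A$. There are $u_1,\dots,u_m\in\bigcap V_i$ such that each $V_i$ is a localisation of $A[u_1,\dots,u_m]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $d\pi$ is a generically bijective map between reflexive coherent sheaves on a normal scheme. It is therefore bijective on any open set on which it is bijective in height $1$.

(2) The extension to $L$ of a derivation $A_c\to R_c$ induces an $A_c$-linear derivation $R_c\to L/R_c$. If $\Omega_{R_c/A_c}=0$, the latter vanishes, so $c\notin C_\pi$. If $p_c=0$ and there is no jump, then Lemma~\ref{jump} and Nakayama's lemma give $\Omega_{R_c/A_c}=0$.

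(3) The ring $R_c$ is a localisation of $A_c[b_1,\dots,b_l]$ for some $b_j$ that are integral over $V_c$. Adjoin to $A_c$ the coefficients of their integral equations and normalise. By excellence this gives a normal $A_c$-algebra $A'\subset V_c$ of finite type, and $R_c$ is a localisation of the finite $A'$-algebra $A'[b_1,\dots,b_l]$. By going-down the centre of $R_c$ in $A'$ has height $1$. The local ring of $A'$ at this centre is thus $V_c$.

(4) Each $V_i$ is a localisation of $\bigcap V_j$ \cite[Th.~12.2]{M}. Write generators of the $V_i$ as fractions accordingly.
\end{proof}

We record a description of $T^\pi_Y$ that is valid for any integral $X$ of finite type, normal or not. Over an affine open set $\Spec A_0\subset Y$, cover $X$ by finitely many open sets $\Spec B_j$. A derivation of $A_0$ is liftable if and only if it maps a finite set of algebra generators of each $B_j$ into $B_j$. This condition is $A_0$-linear and compatible with localisation. So $T^\pi_Y$ is coherent, and for $A=\Oc_{Y,y}$ with $y\in\Spec A_0$ we have
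\begin{equation}\label{stalk}
T^\pi_{Y,y}=\{\partial\in T_A:\ \partial\text{ preserves }A\otimes_{A_0}B_j\text{ for all }j\}.
\end{equation}
In the same way, the fields that preserve a given $R_c$ form a coherent sheaf.

\section{The lifting theorem}

\subsection{The case of one discrete valuation ring}\label{s:dvr}
Put
\[
\Lambda_c=\{\partial\in\Der(K):\ \partial(R_c)\subset R_c\}\subset T_{V_c}.
\]
Call a derivation $\partial$ of $K$ \emph{logarithmic} at $V$ if $\partial f/f\in V$ for all $f\in K^*$. It suffices to check this for the non-zero $f\in A$. It is equivalent to $\partial(V)\subset V$ and $\partial t\in tV$. We write $T_V(\log)$ for the module of these derivations.

\begin{thm}\label{local}
Let $\partial$ be a derivation of $K$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\nu(\partial f)\geq\nu(f)+\eps$ for all $f\in A$, then $\partial\in\Lambda$.
\item If $e>1$, then $\Lambda\subset T_V(\log)$.
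\item If $c$ has a jump and $\partial\in\Lambda$ preserves $A$, then $\partial(\mf_R)\subset\mf_R$ and $\partial\in T_V(\log)$.
\item If $\eps=0$, then $\Lambda=T_V(\log)$ when $e>1$, and $\Lambda=T_V$ when $e=1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $\eps=\infty$, then $\partial=0$. Otherwise put $\partial'=s^{-\eps}\partial$, so that $\partial'f/f\in R$ for all $f\in K^*$. Then $r\mapsto\partial'r$ is a $V$-linear derivation $R\to L/R$. The corresponding map $\Omega_{R/V}\to L/R$ sends $\omega$ to the class of $s^\iota\partial't/t$, which is zero. By Lemma~\ref{excess} the image of this map is killed by $s^\eps$. So $\partial(R)\subset R$.

(2) If $\partial\in\Lambda$, then $\partial t=\partial(us^e)\in\mf_R^{e-1}\cap K\subset tV$.

(3) Suppose that $\partial s$ is a unit. For $f=rs^n$ with $r\in R$ we have $\partial f\equiv nrs^{n-1}\partial s$ modulo $\mf_R^n$. So $\partial$ induces a $k_A$-linear map $\af_n/\af_{n+1}\to\af_{n-1}/\af_n$, and this map is injective when $p\nmid n$. This excludes a jump. Hence $\partial s\in sR$, and then $\partial f/f\in R$ for all $f\in L^*$.

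(4) For $e>1$ combine (1) and (2). For $e=1$ we have $\Omega_{R/V}=0$, so for $\partial\in T_V$ the $V$-linear derivation $R\to L/R$ induced by $\partial$ vanishes.
\end{proof}

\begin{remark}
The bound in (1) is optimal. For smooth curves over a perfect field, the field $a\,t\partial_t$ lifts if and only if $\nu(a)\geq d-e$. When $p\mid e$, this is exactly the condition in (1).
\end{remark}

\begin{prop}\label{converse}
Assume that $V$ and $R$ are essentially of finite type over a perfect base field $k$, and that $T_V(\log)\subset\Lambda$. Then $\eps=0$. If moreover $p\mid e$, then some element of $T_V(\log)$ does not preserve $\mf_R$.
\end{prop}

\begin{proof}
The modules $\Omega_{V/k}$ and $\Omega_{R/k}$ are free, and $dt$ and $ds$ are members of bases. Let $dt,dy_2,\dots,dy_n$ be a basis of $\Omega_{V/k}$, with dual basis $\partial_t,\partial_2,\dots,\partial_n$. The derivations $t\partial_t,\partial_2,\dots,\partial_n$ are logarithmic, so they preserve $R$. For $r\in R$ we have in $\Omega_{L/k}$
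\begin{equation}\label{dr}
dr=t\partial_t(r)\,\frac{dt}t+\sum_{i\geq2}\partial_i(r)\,dy_i .
\end{equation}
Hence the first term on the right lies in $\Omega_{R/k}$. Since $dt/t=du/u+e\,ds/s$, this forces $t\partial_t(r)\in s^\iota R$. Thus $\Omega_{R/k}$ is generated by $s^\iota dt/t$ and the $dy_i$. Therefore $\omega$ generates $\Omega_{R/V}$, and $\eps=0$.

If $p\mid e$, then $dt/t,dy_2,\dots,dy_n$ is a basis of $\Omega_{R/k}$. So $t\partial_t,\partial_2,\dots,\partial_n$ is a basis of $T_{R/k}$, and one of its members maps $s$ to a unit.
\end{proof}

\subsection{Construction of ideals}
In this subsection $Y$ is of finite type over an excellent Noetherian scheme, and $\g\subset\h\subset T_Y$ are coherent subsheaves. For a point $y\in Y$ with local ring $(A,\mf)$, put
\[
\g_y^{\rm sat}=\{\partial\in T_A:\ \mf^N\partial\subset\g_y\text{ for some }N\}.
\]
We say that $y$ is \emph{correctable} if every non-zero $\g_y$-stable ideal $J\subset A$ contains a $\g_y$-stable ideal $I$ such that $J/I$ has finite length and
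\[
T_A(I)\cap\g^{\rm sat}_y\cap\h_y=\g_y.
\]

\begin{prop}\label{glue}
Let $D\subsetneq Y$ be a closed set outside which $\g=\h$. Assume that $D$ has a coherent $\g$-stable defining ideal and that all points of $D$ are correctable. Then $\g=\h\cap T_Y(I)$ for a coherent defining ideal $I$ of $D$.
\end{prop}

\begin{proof}
For a coherent $\g$-stable defining ideal $J$ of $D$, let $Z(J)\subset D$ be the support of the coherent sheaf $(\h\cap T_Y(J))/\g$. Choose $J$ with $Z(J)$ minimal. Suppose that $Z(J)$ is not empty, and let $y$ be one of its generic points. Choose $I\subset J_y$ as in the definition of a correctable point, and let $J'\subset J$ consist of the sections whose germ at $y$, if there is one, lies in $I$.

Since $J_y/I$ has finite length, $J'$ is coherent, agrees with $J$ outside $\overline{\{y\}}$, and has stalk $I$ at $y$. It is a $\g$-stable defining ideal of $D$, and $Z(J')\subset Z(J)$. In particular $Z(J')$ contains no proper generisation of $y$, so $\h_y\cap T_A(I)\subset\g_y^{\rm sat}$. By the choice of $I$ we get $y\notin Z(J')$. This contradicts minimality.
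\end{proof}

We give two criteria for a point to be correctable. The first uses valuations.

\begin{lemma}\label{valstep}
Let $\pi$ be as in $(L_2)$, let $\g=T^\pi_Y$, and let $\h$ be the sheaf of fields that preserve $R_c$ for all $c\in\Sigma'$. Let $y\in Y$, and assume that $\eps_c=0$ for all $c\in\Sigma\setminus\Sigma'$ with $\pi(c)=y$. Then $y$ is correctable.
\end{lemma}

\begin{proof}
Let $\Sigma_y$ be the set of $c\in\Sigma\setminus\Sigma'$ with $\pi(c)=y$. An element of $\g_y^{\rm sat}\cap\h_y$ preserves $R_c$ when $c\in\Sigma$ lies over a proper generisation of $y$, and when $c\in\Sigma'$ lies over $y$. So it belongs to $\g_y$ as soon as it preserves $R_c$ for all $c\in\Sigma_y$; see \eqref{krull} below. If $\Sigma_y=\emptyset$, take $I=J$.

Otherwise let $V_1,\dots,V_r$ be the distinct rings $V_c$ with $c\in\Sigma_y$, and let $v_i$ be their normalised valuations. Let $p$ be the residue characteristic of $y$. Call the index $i$ \emph{marked} if $p=0$, or if $V_i=V_c$ for some $c\in\Sigma_y$ with $e_c>1$. By Theorem~\ref{local} and Lemma~\ref{ft}(2), a derivation $\partial$ of $A$ preserves all $R_c$ with $c\in\Sigma_y$ if and only if
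\begin{equation}\label{marked}
\partial\in T_{V_i}\text{ for all }i,\qquad\partial\in T_{V_i}(\log)\text{ for marked }i.
\end{equation}

Take $u_1,\dots,u_m$ as in Lemma~\ref{ft}(4), and a non-zero $g\in\mf J$ with $gu_j\in J$ for all $j$. If $p=0$, put $f=g$. If $p>0$, use weak approximation to choose non-zero $a,b\in A$ such that $v_i(a/b)$ is $1$ for marked $i$ and $0$ for the other $i$, and put $f=g^pab^{p-1}$. In both cases $f$ and the $fu_j$ lie in $J$, and the integer $v_i(f)$ is a unit in $V_i$ exactly when $i$ is marked. Let $t_i$ be a uniformiser of $V_i$. For $\partial\in T_{V_i}$ we have $\partial f/f\equiv v_i(f)\,\partial t_i/t_i$ modulo $V_i$. Hence \eqref{marked} is equivalent to
\begin{equation}\label{marked2}
\partial\in T_{V_i}\quad\text{and}\quad\partial f\in fV_i\qquad\text{for all }i.
\end{equation}

Put $I=J\cap fV_1\cap\dots\cap fV_r$. By \eqref{marked2} this ideal is $\g_y$-stable, and it contains $\mf^NJ$ for large $N$. It also contains $f$ and the $fu_j$. If $\partial\in T_A(I)$, then $\partial f$ and $\partial(fu_j)$ lie in $fV_i$, so $\partial u_j\in V_i$. Hence $\partial$ preserves $V_i$, and \eqref{marked2} holds.
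\end{proof}

The second criterion uses no information about the ramification. In characteristic $p$ we can encode a vector in one function by forming a linear combination of its entries with $p$-th powers as coefficients. In dimension at least $2$ the coefficients can be chosen so that little is lost.

\begin{lemma}\label{syz}
Let $(A,\mf)$ be a local ring of dimension $\geq2$ of a variety over a field $k$ of characteristic $p>0$, and let $r,N\geq1$. There are $p$-th powers $c_1,\dots,c_r\in A$ and an integer $N'$ such that, for $x_1,\dots,x_r\in A$,
\[
\textstyle\sum c_ix_i\in\mf^{N'}\quad\Longrightarrow\quad x_1,\dots,x_r\in\mf^N.
\]
\end{lemma}

\begin{proof}
Write $A$ as a localisation of a domain $A_0$ that is finite over a polynomial subring $P$. The prime $\pf=\mf\cap P$ has height $\geq2$, so it contains coprime elements $a,b$. Embed $A_0$ in a finite free $P$-module $F$. By the Artin--Rees lemma there is a power $q\geq p$ of $p$ with $\pf^qF\cap A_0\subset\pf^NA_0$. Put $c_i=(a^{i-1}b^{r-i})^q$.

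The sequence $a^q,b^q$ is regular, hence quasi-regular \cite[Th.~16.2]{M}. So in a relation $\sum c_ix_i=0$ with $x_i\in F$, all $x_i$ lie in $(a^q,b^q)F$. Clearing denominators, we see that a relation with $x_i\in A$ has all $x_i\in\mf^N$. Finally, the Artin--Rees lemma gives $N'$ with $\mf^{N'}\cap(c_1,\dots,c_r)\subset\mf^N(c_1,\dots,c_r)$, and this $N'$ has the required property.
\end{proof}

\begin{lemma}\label{frobstep}
Let $\pi:X\to Y$ be a dominant, generically finite and separable morphism of varieties over a field $k$ of characteristic $p>0$, where $X$ need not be normal. Let $\g=T^\pi_Y$. Then every point $y\in Y$ of height $\geq2$ is correctable, for any $\h$.
\end{lemma}

\begin{proof}
Let $U$ be the ring of operators on $K$ generated by $A$ and $\g_y$. These operators are linear over the subfield $kK^p$. We claim that
\begin{equation}\label{closed}
U\cap T_A=\g_y.
\end{equation}
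Write $u\in U$ as a polynomial in elements of $A$ and $\g_y$. The same expression defines an $L^p$-linear operator $\tilde u$ on $L$ that preserves the rings in \eqref{stalk}. Suppose that $u$ is a derivation $\partial$ of $A$. Since $L/K$ is separable, we have $L=L^pK$, so $\tilde u$ is the extension of $\partial$ to $L$. Hence $\partial\in\g_y$, which proves \eqref{closed}.

Let $J$ be a non-zero $\g_y$-stable ideal. Choose a basis $b_1,\dots,b_r\in J$ of $K$ over $kK^p$, and put
\[
M=\{(ub_1,\dots,ub_r):u\in U\}\subset A^r.
\]
By \eqref{closed}, the map $\partial\mapsto(\partial b_1,\dots,\partial b_r)$ is an $A$-linear embedding of $T_A/\g_y$ in $A^r/M$. The submodule $\g_y^{\rm sat}/\g_y$ has finite length. By Krull's intersection theorem there is an $N$ such that its image meets $\mf^N(A^r/M)$ only in $0$.

Take $c_i$ and $N'$ as in Lemma~\ref{syz}. Let $\mf^{[q]}$ be the ideal generated by the $q$-th powers of the elements of $\mf$, where $q>N'$ is a power of $p$. Put
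\[
f=\textstyle\sum c_ib_i,\qquad I=Uf+\mf^{[q]}J.
\]
Then $I\subset J$ is a $\g_y$-stable ideal, and $J/I$ has finite length. Let $\partial\in\g_y^{\rm sat}$ preserve $I$. For some $u\in U$ we have
\[
\textstyle\sum c_i(\partial b_i-ub_i)=\partial f-uf\in\mf^{N'}.
\]
By Lemma~\ref{syz}, $(\partial b_1,\dots,\partial b_r)\in M+\mf^NA^r$. By the choice of $N$, we get $\partial\in\g_y$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Since $X$ is Krull, a field is liftable if and only if it preserves $R_c$ for all points $c$ of height $1$ over its domain. Outside $C_\pi$ this is automatic. So, for any $\pi$ as in the theorem,
\begin{equation}\label{krull}
T^\pi_Y=T_Y\cap\bigcap_{c\in\Sigma}\Lambda_c .
\end{equation}
Now $(L_1)$ and $(L_3)$ follow from Theorem~\ref{local}(1)--(3).

For $(L_2)$, let $\g$ and $\h$ be as in Lemma~\ref{valstep}. They agree outside $D_\pi$. Let $J$ be the ideal of functions $f$ with $\nu_c(f)\geq\max(p_c,1)$ for $c\in\Sigma$. By Lemma~\ref{ft}(1) it is a coherent defining ideal of $D_\pi$. It is also $\g$-stable. Indeed, if $p_c>0$, then every derivation of $R_c$ preserves the $p_c$-th power of the maximal ideal; if $p_c=0$, use Lemma~\ref{ft}(2) and $(L_3)$.

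Let $y\in D_\pi$. Lemma~\ref{valstep} applies unless some $c\in\Sigma\setminus\Sigma'$ over $y$ has $\eps_c>0$. In that case $S$ is the spectrum of a field, $y$ has height $\geq2$, and the characteristic is positive by Lemma~\ref{excess}. Then Lemma~\ref{frobstep} applies, on passing to an affine neighbourhood of $y$ (the argument does not use that $X$ is separated). So all points of $D_\pi$ are correctable, and Proposition~\ref{glue} gives the ideal $I$.

Finally, let $Y$ be a normal variety over a perfect field, and assume $(*)$. Let $c\in\Sigma$ be such that $y=\pi(c)$ has height $1$. Then $A_c=V_c$, and every ideal of $V_c$ is preserved by $T_{V_c}(\log)$. So $T_{V_c}(\log)\subset T^\pi_{Y,y}\subset\Lambda_c$, and $\eps_c=0$ by Proposition~\ref{converse}. Hence $\Sigma'=\emptyset$. \qed

\begin{cor}\label{exact}
Let $\pi$ be a dominant, quasi-finite and generically separable morphism of normal varieties over a perfect field, and let $I_{D_\pi}$ be the reduced ideal of $D_\pi$.
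\begin{enumerate}[label=\textup{(\arabic*)}]
\item We have $T^\pi_Y=T_Y(I_{D_\pi})$ if and only if $\eps_c=0$ for all $c\in\Sigma$.
\item This equality holds and all liftable fields are tangent to $C_\pi$ if and only if $R_c/V_c$ is tame for all $c\in\Sigma$.
\end{enumerate}
\end{cor}

\begin{proof}
Here $A_c=V_c$ for all $c$. The necessity in (1) is part of $(L_2)$. Assume that $\eps_c=0$ for all $c\in\Sigma$. Then $e_c>1$ by Lemma~\ref{ft}(2), so $\Lambda_c=T_{V_c}(\log)$. A derivation preserves a reduced ideal if and only if it does so at the generic points of its zero set. So (1) follows from \eqref{krull}.

Keep the assumption that all $\eps_c$ vanish. If $p_c\nmid e_c$, then $h(e_c)>h(e_c-1)$ is a jump, and $(L_3)$ gives tangency at $c$. If $p_c\mid e_c$, then tangency fails by Proposition~\ref{converse}. Now (2) follows from Lemma~\ref{excess}.
\end{proof}

\subsection{Sources that are not normal}

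\begin{thm}\label{nonnormal}
Let $\pi:X\to Y$ be a dominant, generically finite and separable morphism of arbitrary varieties over a field of characteristic $p>0$. Then $(*)$ holds if and only if, for each $y\in Y$ of height $1$, we have $T^\pi_{Y,y}=T_{\Oc_{Y,y}}(J')$ for some non-zero ideal $J'\subset\Oc_{Y,y}$. In particular, $(*)$ holds if $\pi$ is birational and $Y$ is normal.
\end{thm}

\begin{proof}
The condition is clearly necessary. Conversely, apply Proposition~\ref{glue} with $\g=T_Y^\pi$ and $\h=T_Y$. The ideal generated by the $p$-th powers of the sections of $I_{D_\pi}$ is a stable defining ideal of $D_\pi$. Points of height $\geq2$ are correctable by Lemma~\ref{frobstep}. At a point of height $1$, take $I=a^pJ'$ for a non-zero $a\in J$.

If $\pi$ is birational and $\Oc_{Y,y}$ is a discrete valuation ring, then each ring in \eqref{stalk} is $\Oc_{Y,y}$ or $K$, and $J'=\Oc_{Y,y}$ will do.
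\end{proof}

\section{Morphisms with prescribed liftable derivations}

\subsection{Covers with a prescribed tangent bundle}
We prove Theorem~\ref{real}(1). Let $Y=\Spec A$, and let $\theta_1,\dots,\theta_n$ be a basis of $\g$. We first let $\g$ act on an affine space over $Y$, freely along a section. Then we cut out a leaf of this action that is finite over $Y$.

\smallskip
\emph{Step 1: the action.} Let $U$ be the ring of operators on $K$ generated by $A$ and $\g$. Since $\g$ is closed under brackets and $p$-th powers, $U$ is spanned as a left $A$-module by the $p^n$ monomials $\theta_1^{\alpha_1}\cdots\theta_n^{\alpha_n}$ with $0\leq\alpha_i<p$. The $K$-span of $U$ is stable under composition on the left with $\Der_k(K)=K\g$. So it contains the corresponding monomials in the partial derivatives with respect to a $p$-basis of $K$, and these are $p^n$ linearly independent operators. Hence the monomials in the $\theta_i$ form a basis of $U$.

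Put $B=\Sym_A(U^{\oplus n})$, a polynomial ring over $A$. Each $\theta\in\g$ extends to a derivation $\tilde\theta$ of $B$ that acts on $U^{\oplus n}$ by left multiplication. The map $\theta\mapsto\tilde\theta$ is $A$-linear and respects brackets and $p$-th powers, as one checks on $A$ and on $U^{\oplus n}$.

Let $x_j\in U^{\oplus n}$ be the element $1$ of the $j$-th summand. The $n^2$ elements $\tilde\theta_i(x_j)$ are part of a basis of $U^{\oplus n}$. So there is an $A$-algebra homomorphism $\sigma:B\to A$ that maps the matrix $(\tilde\theta_i(x_j))$ to the identity. Put $\Delta=\det(\tilde\theta_i(x_j))$; then $\sigma(\Delta)=1$.

\smallskip
\emph{Step 2: there are enough constants.} This is the usual local form of a regular foliation in characteristic $p$ (cf.\ \cite{E}); we recall the argument. The module $\Fc=\sum B_\Delta\tilde\theta_i$ is closed under brackets. It is closed under $p$-th powers by Hochschild's formula \cite[Th.~25.5]{M} and Jacobson's formula for the $p$-th power of a sum. It has a basis $D_1,\dots,D_n$ with $D_i(x_j)=\delta_{ij}$. The elements $[D_i,D_j]$ and $D_i^p$ of $\Fc$ kill $x_1,\dots,x_n$, so they vanish.

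If $D_1^{m+1}b=0$ and $m<p$, then $D_1^m$ kills $b-x_1^mD_1^m(b)/m!$. Hence $B_\Delta=(\ker D_1)[x_1]$. Repeating this for $D_2,\dots,D_n$ gives $B_\Delta=B_0[x_1,\dots,x_n]$, where $B_0$ is the ring of \emph{constants}, i.e.\ of the elements killed by $\Fc$. Let $N\subset\Omega_{B_\Delta/k}$ be the annihilator of $\Fc$. Then
\[
\Omega_{B_\Delta/k}=N\oplus\bigoplus_jB_\Delta\,dx_j,
\]
and $N$ is generated by the differentials of finitely many constants $\zeta_1,\dots,\zeta_l$. Multiplying them by a power of $\Delta^p$, we may assume that they lie in $B$.

\smallskip
\emph{Step 3: a basis of exact forms.} We may adjoin to $B$ new variables that are killed by the $\tilde\theta_i$, and extend $\sigma$ to them at will. This adds to $N$ the free module on their differentials.

Put $N_\sigma=A\otimes_\sigma N$. Since $\Omega_{A/k}$ is free, so is $N_\sigma\oplus A^n$. After adjoining $n$ variables, and including them among the $\zeta_j$, we may therefore assume that $N_\sigma$ is free. Choose $a_{ij}\in A$ such that the elements $\sum_ja_{ij}d\zeta_j$ form a basis of $N_\sigma$. Adjoin variables $v_{ij}$ with $\sigma(v_{ij})=a_{ij}$. Then the $v_{ij}$ and the sums $\sum_jv_{ij}\zeta_j$ are constants whose differentials form a basis of the new module $N_\sigma$.

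We can now write $B=A[w_1,\dots,w_r]$ with $\sigma(w_i)=0$. The rank of $N$ is $r$, and we have constants $z_1,\dots,z_r\in B$ whose differentials are independent along the section $w=0$.

\smallskip
\emph{Step 4: a finite leaf.} The closed set where $\Delta=0$ or the $dz_i$ are dependent does not meet the section. So there is a $g\in B$ that vanishes on this set and has $\sigma(g)=1$. Put
\[
f_i=w_i^q+g^p(1+w_i^pz_i),\qquad i=1,\dots,r,
\]
where $q$ is a power of $p$ that exceeds the total degrees in $w$ of all the second terms. The $f_i$ have the monic, pairwise coprime leading terms $w_i^q$. So $B/(f_1,\dots,f_r)$ is a free $A$-module of rank $q^r$. Let $X'$ be its spectrum.

At a point of $X'$ where $g=0$, all $w_i$ would vanish, which contradicts $\sigma(g)=1$. So $g$ is a unit on $X'$, and the equation $f_i=0$ then shows that $w_i$ is a unit as well. Since
\[
df_i=g^pw_i^p\,dz_i,
\]
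the $df_i$ form a basis of $N$ along $X'$. Hence $X'$ is smooth over $k$ of dimension $n$, and its tangent bundle is the restriction of $\Fc$. This bundle has the basis $\tilde\theta_1,\dots,\tilde\theta_n$, which the tangent morphism sends to $\theta_1,\dots,\theta_n$.

Let $X$ be a connected component of $X'$. Then $\pi:X\to Y$ is finite and flat, and $d\pi$ maps $T_X$ isomorphically onto $\pi^*\g$. In particular $\pi$ is generically \'etale. A field on $Y$ is liftable if and only if its pull-back lies in $\pi^*\g$. By faithful flatness, $T^\pi_Y=\g$. \qed

\subsection{End of the proof of Theorem \ref{real}}
(2) Each $\Lambda_c$ is closed under brackets and $p$-th powers. It has rank $n$, because $R_c$ is essentially of finite type. By Lemma~\ref{ft} and \eqref{krull}, $T^\pi_Y$ has the stated form.

Conversely, let restricted lattices $\Lambda_i\subset T_{V_i}$ be given, $i=1,\dots,r$. If $r=0$, take for $\pi$ the inclusion of the smooth locus. Otherwise we may assume that the $V_i$ are distinct, since an intersection of two restricted lattices in $T_V$ is again one. By Lemma~\ref{ft}(4) there is an affine variety $Y'$ with function field $K$, and points $\eta_i\in Y'$ of height $1$ with local rings $V_i$. Put $\g'=T_{Y'}\cap\Lambda_1\cap\dots\cap\Lambda_r$. This is a coherent restricted sheaf with stalk $\Lambda_i$ at $\eta_i$.

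Replacing $Y'$ by an affine neighbourhood of $\{\eta_1,\dots,\eta_r\}$, we may assume the following. The variety $Y'$ is smooth; the sheaves $T_{Y'}$ and $\g'$ are free; and the birational map $\tau:Y'\to Y$ is a morphism that is a local isomorphism outside the closures of the $\eta_i$. Let $\rho:X\to Y'$ be the cover that (1) attaches to $\g'$, and put $\pi=\tau\rho$.

For $c\in X$ of height $1$ we have $T_{X,c}=R_c\otimes\g'_{\rho(c)}$, so $\Lambda_c=\g'_{\rho(c)}$ by faithful flatness. Here $\rho(c)$ runs through all points of height $1$ in $Y'$. If $\rho(c)=\eta_i$, then $\Lambda_c=\Lambda_i$. Otherwise $\Lambda_c=T_{Y,\pi(c)}$, which imposes no condition. Hence $T^\pi_Y=T_Y\cap\Lambda_1\cap\dots\cap\Lambda_r$.

(3) If $\pi$ is quasi-finite, then $\pi(c)$ has height $1$ for each $c\in\Sigma$, so $T_Y^\pi$ is reflexive by \eqref{krull}. Conversely, let $\g$ be reflexive and restricted. Then $\g=T_Y\cap\g_{y_1}\cap\dots\cap\g_{y_r}$, where the $y_i$ are the points of height $1$ at which $\g\neq T_Y$. In the construction above we can now take for $Y'$ an open subset of $Y$, and then $\pi$ is quasi-finite. \qed

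\subsection{Examples}

\begin{example}
Let $k$ be a field of characteristic $p>0$, and let $\pi:\Ab^1\to\Ab^1$ be given by $t=s^p(1+s)$. The only critical point is $s=0$, where $d=e=p$. The ramification is wild, but the excess is zero. The liftable fields are generated by $t\partial_t=(1+s)\partial_s$. So they are the fields tangent to the discriminant, although they are not all tangent to the critical locus.
\end{example}

\begin{example}\label{ex:fierce}
Over a perfect field $k$ of characteristic $p>0$, define $\pi:\Ab^2\to\Ab^2$ by $(x,z)\mapsto(x,y)$, where $y=xz^p+x^2z$. The critical line $x=0$ is contracted to the origin, whose ideal we call $\mf$. The function $u=y/x=z^p+xz$ has transcendental residue, so $V=k[x,u]_{(x)}$ is the ring of the $\mf$-adic order. The ring $R=V[z]$ has the basis $1,z,\dots,z^{p-1}$, and $d=e=\eps=1$.

The residue field $k(z)$ is separable over $k$, and $\nu=1$ on $\mf_A\setminus\mf_A^2$. So $\pi$ is tame as defined in \cite{K}. Yet the logarithmic field $x\partial_y=x^{-1}\partial_z$ does not lift. For $\partial=a\partial_x+b\partial_y$ we have
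\[
\partial z=\frac{b-au}{x^2}-\frac ax\,z .
\]
So $\partial$ lifts if and only if $a\in\mf$ and $xb-ya\in\mf^3$. This gives
\[
T^\pi_Y=\Oc_Y(x\partial_x+y\partial_y)+\mf^2T_Y=T_Y(I),\qquad I=(xy(x+y))+\mf^4,
\]
as predicted by $(L_2)$.
\end{example}

\begin{example}\label{ex:arc}
Let $k$ have characteristic $0$. Embed $K=k(x,y)$ in $k((x))$ by $y=\exp(x)-1$, and let $X=\Spec R\to\Ab^2$, where $R=K\cap k[[x]]$. (Valuation rings preserved by a derivation are studied in \cite{L}.) Here $\eps=0$ and $h\equiv1$. The field $\partial_x+(1+y)\partial_y$ acts as $d/dx$. So it lifts, although it is neither logarithmic nor tangent to the critical locus.

If $y_n(x)$ is the $n$-th Taylor polynomial of $y$, then $a\partial_y$ maps $(y-y_n)/x^n\in R$ to $a/x^n$. So no non-zero multiple of $\partial_y$ lifts, and the stalk of $T^\pi_Y$ at the origin has rank $1$. Since $T_Y(I)\supset IT_Y$, also $(*)$ fails. Thus one can drop neither the jumps from $(L_1)$ and $(L_3)$, nor the finiteness assumption from $(L_2)$.
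\end{example}

\begin{example}\label{ex:nonnormal}
Theorem~\ref{nonnormal} is false in characteristic $0$. Let $Y=\Spec k[x,y,z]$, put $u=y/x$ and $w=z/x^2$, and let $X=\Spec B$, where
\[
B=k[u+w]+(x,w^2)\,k[x,u,w].
\]
This algebra is of finite type, since $k[x,u,w]$ is finite over it. The morphism $X\to Y$ is birational, and it is an open immersion over the complement of the origin. In the coordinates $x,u,w$, the fields
\[
x\partial_y,\qquad y\partial_x,\qquad x\partial_x+y\partial_y+2z\partial_z
\]
become $\partial_u$, $\ xu\partial_x-u^2\partial_u-2uw\partial_w$ and $x\partial_x$. They preserve the ideal $(x,w^2)$ and map $u+w$ to $1$, $\ w^2-(u+w)^2$ and $0$. So they are liftable.

These three fields generate a copy of $\mathfrak{gl}_2$. Under its action $k[x,y,z]$ is the direct sum of the pairwise non-isomorphic simple modules $k[x,y]_i\,z^j$, where $k[x,y]_i$ denotes the forms of degree $i$. Hence every ideal that is stable under $T^\pi_Y$ is a sum of some of these modules, and is therefore stable under $z\partial_z$. But $z\partial_z$ maps $u+w$ to $w\notin B$. So $T^\pi_Y\neq T_Y(I)$ for every ideal $I$.
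\end{example}

\begin{example}\label{ex:line}
Let $k$ be algebraically closed of characteristic $p>2$, and let $\g$ be the sheaf of fields on $\mathbf P^1$ that vanish at $\infty$. By Theorem~\ref{real}(3), $\g=T^\pi$ for some quasi-finite $\pi$. Suppose that $\pi$ is finite, of degree $N$. By Proposition~\ref{converse} and Theorem~\ref{local}, it is \'etale over $\Ab^1$ and has $d_c\leq e_c$ over $\infty$. Hurwitz's formula gives
\[
-2\leq-2N+\textstyle\sum d_c\leq-N.
\]
For $N=2$ the cover is tame, so $\sum d_c\leq1$, which violates the first inequality. For $N=1$ all fields lift. Hence $\pi$ cannot be finite.
\end{example}

\begin{thebibliography}{99}

\bibitem{E} T. Ekedahl, \emph{Foliations and inseparable morphisms}, Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. 46, Part 2, Amer. Math. Soc., 1987, 139--149.

\bibitem{K} R. K\"allstr\"om, \emph{Liftable derivations for generically separably algebraic morphisms of schemes}, Trans. Amer. Math. Soc. 361 (2009), 495--523; arXiv:math/0604559.

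\bibitem{Ke} K. S. Kedlaya, \emph{More \'etale covers of affine spaces in positive characteristic}, J. Algebraic Geom. 14 (2005), 187--192.

\bibitem{KV} A. Kresch and A. Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. 36 (2004), 188--192.

\bibitem{L} Y. Lequain, \emph{Differential simplicity and extensions of a derivation}, Pacific J. Math. 46 (1973), no.~1.

\bibitem{M} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{P} Q. Posva, \emph{Resolution of $1$-foliation singularities on surfaces and threefolds}, arXiv:2405.05735.

\bibitem{SS} G. Scheja and U. Storch, \emph{Fortsetzung von Derivationen}, J. Algebra 54 (1978), 353--365.

\bibitem{Se} A. Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. 16 (1966), 167--173.

\bibitem{Serre} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

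\bibitem{Z} O. Zariski, \emph{Studies in equisingularity. I. Equivalent singularities of plane algebroid curves}, Amer. J. Math. 87 (1965), 507--536.

\end{thebibliography}

\end{document}
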